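\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\codim}{codim}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\title[Noether's inequality and fibrations of small degree]{Noether's inequality in arbitrary dimension and fibrations of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

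\begin{document}

\begin{abstract}
We prove a structure theorem for the complex projective manifolds with ample canonical class that violate Noether's inequality $K^n\ge 2p_g-2n$, in every dimension $n$ and for all $p_g$. If $n$ is odd, they are fibred over a curve in manifolds of canonical volume one. If $n$ is even, they are fibred over a curve in manifolds of volume two or over a surface in manifolds of volume one, and they satisfy $K^n>\frac32(p_g-n)$. In even dimension $n\ge6$, Noether's inequality holds whenever the canonical image has dimension at least $n-1$.

The fibrations come from a theorem on arbitrary ample line bundles. It shows in particular that $L^n\ge2h^0(L)-2n$ for every ample $L$ on a non-uniruled manifold of Picard number one and dimension $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{polarized manifold} $(X,L)$ is a smooth complex projective variety $X$, here always of dimension $n\ge2$, with an ample line bundle $L$. The \emph{degree} of a subvariety $Y$ is $L^{\dim Y}Y$. We write $k$ for the dimension of the image of the rational map given by $|L|$; when $L=K_X$, this is the \emph{canonical dimension}.

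Minimal surfaces of general type satisfy Noether's inequality $K^2\ge2p_g-4$. Its natural extension to dimension $n$ is
\begin{equation}\label{eq!noether}
K_X^n\ge 2p_g-2n .
\end{equation}
Kobayashi \cite{Kob} proved \eqref{eq!noether} when $k=n$, and showed that equality then forces the canonical map to be a double cover of a variety of minimal degree. Such covers are called \emph{Horikawa varieties} \cite{BCG}, after the surfaces of \cite{Hor}. Kobayashi also found threefolds for which \eqref{eq!noether} is false. This raises the problem of describing the varieties that violate it.

In dimension three much is known. M.~Chen \cite[Theorem 1.2]{Chen} proved that Gorenstein minimal threefolds with $K^3<2p_g-6$ are birationally fibred in curves of genus $2$. The optimal inequality has slope $\frac43$ \cite{CCJ}, and the extremal threefolds of large genus are fibred in surfaces with $K^2=1$ and $p_g=2$ \cite{HZ,CP,CHPZ}.

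In higher dimension, Chen and Lai \cite{CL} constructed $n$-folds of volume $\frac{n+1}np_g-\frac{n^2+1}n$; the canonical class of their smooth models is not ample. For a smooth minimal $n$-fold with $k=n-1$ and $K^n<2(p_g-n+1)$, they bounded the genus of the fibres of the canonical map by $1+\lfloor\frac n2\rfloor$, and they asked whether such a variety is always fibred in curves of genus $2$ \cite[\S6]{CL}. We know of no earlier structure theorem for $n\ge4$ that goes beyond this bound.

The problem makes sense for any polarization. An ample line bundle on a K3 surface has $L^2=2h^0(L)-4$, and if $k<2$ then the surface has an elliptic pencil of degree one \cite{SD}. Our first result is a statement of this kind for all manifolds.

\begin{teo}\label{thm!polarized}
Let $(X,L)$ be a polarized manifold with $L^n\le2h^0(L)-2n$ and $k<n$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $X$ is fibred over a curve, with fibres of degree $1$.
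\item[(II)] $X$ is fibred over a curve, with fibres of degree $2$.
\item[(III)] $X$ has a flat fibration over a smooth surface, all of whose fibres are integral of degree $1$.
\end{enumerate}
If \textup{(I)} does not hold, then $L^n\ge\frac32(h^0(L)-k)+1$.
\end{teo}

Here a fibration is a surjective morphism with connected fibres defined on $X$ itself. The last inequality is sharp (Example \ref{exa!sharp}). For generically finite maps in a similar numerical range see \cite{KNS}. In the canonical case, the parity of $n$ decides which fibrations occur.

\begin{teo}\label{thm!canonical}
Let $X$ be a projective manifold with $K_X$ ample and $K_X^n\le2p_g-2n$, which is not a Horikawa variety. Put $L=K_X$.
\begin{enumerate}
\item If $n$ is odd, then $X$ is fibred over a curve, and the general fibre $\Phi$ has $K_\Phi^{n-1}=1$ \textup{(\S\ref{sec!proofs})}.
\item If $n$ is even, then \textup{(II)} or \textup{(III)} holds, $k\ge2$, and $K_X^n\ge\frac32(p_g-n)+\frac52$ \textup{(\S\ref{sec!proofs})}.
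\item If $n$ is even and $n\ge6$, then $k\le n-2$ \textup{(Theorem \ref{thm!even})}.
\end{enumerate}
\end{teo}

Part (1) occurs for infinitely many $p_g$ in every odd dimension (Example \ref{exa!odd}). Part (3) is false for $n=4$ (Example \ref{exa!four}). If $n\ge5$ and $k=n-1$ in Theorem \ref{thm!canonical}, then the fibres of the canonical map have genus exactly $\frac{n+1}2$ (Remark \ref{rem!genus}). So they attain the bound of Chen and Lai, and never have genus $2$.

One question is left open. For even $n$ and $2\le k\le n-2$ we obtain the fibration and the slope $\frac32$, but we do not decide whether \eqref{eq!noether} can fail. Smoothness is used throughout; for singular varieties the slope $K^n/p_g$ can be doubly exponentially small in $n$ \cite{ETW}.

The proof studies the unique divisor over the base locus that dominates the image of $X$. For threefolds this divisor is used in \cite{HZ}, and Fujita \cite{FuD2} used the blowup of the base curve in a similar way for manifolds of $\Delta$-genus two. We show that it is always the ordinary blowup of a component $C$ of the base locus, and that no section of $L$ vanishes doubly along $C$.

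The paper is organized as follows.

Section \ref{sec!examples} contains the examples, which are hypersurfaces in toric bundles.

In section \ref{sec!base} we construct $C$. Its dimension determines an integer $j\ge1$, which has the parity of $n$ when $L=K_X$.

In section \ref{sec!fibrations} we give a criterion for the existence of a fibration with fibres of degree one, and settle the case $j=1$.

In section \ref{sec!j2} we show that $j\le2$, treat the case $j=2$ and deduce the structure theorems.

Section \ref{sec!even} proves part (3) of Theorem \ref{thm!canonical}.

\section{Examples in toric bundles}\label{sec!examples}

In this section we write down polarized manifolds fibred in varieties of degree one. The construction extends the toric model that Coughlan and Pignatelli \cite[\S1]{CP} gave for threefolds. The fibres are among the varieties of degree one studied in \cite{FuD1}.

Choose positive integers $j,r,g,\nu,\lambda$. Let $\FF$ be the toric variety with weight matrix
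\[
\begin{pmatrix}
t_0,\dots,t_j & x_1,\dots,x_{r-1} & x_r & y & z\\
1&0&-\nu&0&0\\
0&1&1&2&2g+1
\end{pmatrix}
\]
and irrelevant ideal $(t_0,\dots,t_j)\cap(x_1,\dots,x_r,y,z)$. It is a $\PP(1^r,2,2g+1)$-bundle over $\PP^j$. Let $H$ and $\xi$ be the classes of weights $(1,0)$ and $(0,1)$. Define $X\subset\FF$ by
\[
z^2+y^{2g+1}+x_1^{4g+2}+\dots+x_{r-1}^{4g+2}+c(t)\,x_r^{4g+2}=0,
\]
where $c$ is a nonsingular form of degree $(4g+2)\nu$, and put $L=\xi+\lambda H$.

\begin{prop}\label{prop!examples}
The pair $(X,L)$ is a polarized manifold of dimension $n=r+j$, with $K_X=(2g-1-r)\xi+(\nu-j-1)H$ and
\[
L^n=\sum_{i=0}^j\binom n{j-i}\lambda^{j-i}\nu^i,\qquad
h^0(L)=(r-1)\binom{\lambda+j}j+\binom{\lambda+\nu+j}j .
\]
\end{prop}

\begin{proof}
The equation is nonsingular off the irrelevant locus. If all $x_i$ vanish at a point of $X$, then $yz\ne0$ there, so the torus acts freely and $X$ is smooth. The class $\xi$ is semiample and relatively ample, so $L$ is ample. Adjunction gives $K_X$.

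On $X$ we have $\xi^rH^j=1$. Also $\xi^r(\xi-\nu H)=0$, because $x_1,\dots,x_r,y$ have no common zero. This gives $L^n$. Finally, the direct image of $L$ on $\PP^j$ is $\oo(\lambda)^{r-1}\oplus\oo(\lambda+\nu)$.
\end{proof}

In all these examples $k=n-1$. We have $L=K_X$ when $r=2g-2$ and $\nu=\lambda+j+1$.

\begin{example}\label{exa!odd}
For $j=1$ we get canonically polarized manifolds of any odd dimension $n=2g-1\ge3$, with
\[
p_g=n\lambda+n+1,\qquad K^n=(n+1)\lambda+2<2p_g-2n .
\]
For $n=3$ they belong to the family $X(\nu;\nu)$ of \cite{CP}.
\end{example}

\begin{example}\label{exa!four}
For $j=r=g=2$, $\lambda=1$ and $\nu=4$ we get a canonically polarized fourfold with $p_g=24$ and $K^4=38<2p_g-8$.
\end{example}

\begin{example}\label{exa!sharp}
Take $r=g=\lambda=1$. For $j=\nu=2$ we get a threefold with $h^0(L)=10$ and $L^3=13=\frac32(h^0(L)-k)+1$. For $j=1$, the product of $(X,L)$ with $(\PP^1,\oo(1))$ has $h^0=2\nu+4$ and degree $3\nu+6$. In both cases the base locus is a surface, so these threefolds have type $2$ in the sense of Definition \ref{def!type} (take $\nu\ge4$ in the product). Thus the constant and the slope in Proposition \ref{prop!three-halves} are optimal.
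\end{example}

\section{The base locus}\label{sec!base}

In this section we locate the component of the base locus that controls the geometry. Projective bundles parametrize quotients, $\dim\emptyset=-1$, and we use the same letter for a divisor class and its pullbacks.

\subsection{Preliminaries}
We use the following known results.

\begin{teo}\label{thm!tools}\
\begin{enumerate}
\item \textup{(Grothendieck \cite[XIII, \S2]{SGA2})} On an irreducible projective variety of dimension $N$, the common zero locus of $t<N$ sections of an ample line bundle is not the union of two proper closed subsets that meet in dimension less than $N-t-1$.
\item \textup{(B.~Segre, see \cite{Rog})} A projective variety of dimension $k\ge2$ that contains a family of lines of dimension at least $2k-3$ is a linear space, a quadric, or the union of a one-parameter family of linear spaces $\PP^{k-1}$.
\item \textup{(Fujita \cite[(4.2)]{FuBook})} If $L$ is ample on an integral projective variety of dimension $N$, then $N+L^N-h^0(L)>\dim\Bs|L|$.
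\item \textup{(Fujita \cite[(2.2)]{FuQP})} Let $A$ be a nef and big divisor on a smooth projective threefold $Y$, with $H^0(K_Y+tA)=0$ for $t=1,2,3$. Then $A$ is the pullback of $\oo(1)$ by a birational morphism $Y\to\PP^3$.
\end{enumerate}
\end{teo}

By (3), if $L^N=1$ and $h^0(L)>N$, then the variety is $\PP^N$. The next lemma is standard adjunction theory.

\begin{lem}\label{lem!adjunction}
Let $A$ be a nef and big divisor on a smooth projective surface $T$, with $K_T+A$ not pseudoeffective. Then $A$ is the pullback of a divisor $A_1$ by a birational morphism $T\to T_1$, where either
\begin{enumerate}
\item[(a)] $T_1$ is a $\PP^1$-bundle over a curve of genus $q$, the divisor $A_1$ has degree $1$ on the fibres, and $A^2+2q\ge2$; or
\item[(b)] $T_1=\PP^2$, and $A_1$ is $\oo(1)$ or $\oo(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the cone theorem, $K_T+A$ is negative on a $K_T$-negative extremal ray. If the ray is spanned by a $(-1)$-curve, then $A$ is trivial on it; we contract it and repeat. We end with a $\PP^1$-bundle or with $\PP^2$. If $A^2=1$ and $q=0$ in the first case, then $T_1=\FF_1$ and $A_1$ comes from $(\PP^2,\oo(1))$.
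\end{proof}

\subsection{The horizontal component}
Let $(X,L)$ be a polarized manifold. Put $V=H^0(L)$ and $B=\Bs|L|$, and let $\varphi\colon X\dashrightarrow\Sigma\subset\PP(V)$ be the map onto the image. We write
\[
d=L^n,\quad h=\dim V,\quad a=\deg\Sigma,\quad \delta=h-k,\quad m=n-k-1 .
\]
\emph{For the rest of the paper we assume that}
\begin{equation}\label{eq!standing}
k<n\qquad\text{and}\qquad d\le2\delta-2 .
\end{equation}
This follows from the hypotheses of Theorem \ref{thm!polarized}. Since $\Sigma$ is nondegenerate, $a\ge\delta\ge2$. In particular $\Sigma$ is not a linear space.

Let $W\subset X\times\Sigma$ be the graph of $\varphi$, with projections $\pi$ and $\varphi$. It is the blowup of the base scheme, so on $W$ we have $L=M+Z$, where $M=\varphi^*\oo(1)$ and $Z$ is an effective Cartier divisor with support $\pi^{-1}(B)$. Since $M^{k+1}=0$,
\begin{equation}\label{eq!telescope}
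d=\sum_{i=0}^kL^{m+i}M^{k-i}Z,
\end{equation}
and every component of $Z$ contributes nonnegatively to every term. Let $F$ be the fibre of $W$ over a general point $s\in\Sigma$, viewed as a subvariety of $X$, and put $B_F=F\cap B$.

\begin{lem}\label{lem!fibre}
The varieties $F$ and $B_F$ are irreducible of degree $1$, of dimensions $m+1$ and $m$. Exactly one component $E$ of $Z$ dominates $\Sigma$. At a general point of $E$, both $W$ and the scheme $Z$ are smooth.
\end{lem}

\begin{proof}
The term $i=0$ of \eqref{eq!telescope} is $a\deg F$. As $d<2a$, we get $\deg F=1$. The Cartier divisor $Z|_F\in|L|_F|$ then has degree $1$, so it is irreducible and generically reduced. Hence $Z|_F$ and $F$ are smooth at a general point of $B_F$, and the rest follows by generic flatness.
\end{proof}

Put $C=\pi(E)$ and $r=\codim_XC$. For $x\in C$, we view the fibre of $E$ over $x$ as a subset $\Lambda_x$ of $\Sigma$.

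\begin{prop}\label{prop!conormal}
Let $x\in C$ be general.
\begin{enumerate}
\item Near $x$, the sections in $V$ generate the ideal of $C$. So $W$ is there the blowup of $X$ along $C$.
\item $\Lambda_x$ is a linear space of dimension $r-1$. The hyperplane of $\sigma\in V$ contains $\Lambda_x$ if and only if $d\sigma_x=0$.
\item No nonzero section of $L$ vanishes to order two along $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $w=(x,s)\in E$ be general, and let $t$ be a local equation of $E$ at $w$. Each $\sigma\in V$ pulls back to $t\tilde\sigma$, and $s$ is the class of the functional $\sigma\mapsto\tilde\sigma(w)$. Choose $v\in T_wW$ with $dt(v)=1$. Then $\tilde\sigma(w)=d\sigma_x(\pi_*v)$.

Let $N_x$ be the normal space of $C$ at $x$. We have shown that $\Lambda_x$ lies in the projectivized image of the differential $N_x\to V^\vee$. But $\dim\Lambda_x=r-1$ and $\dim N_x=r$. So this differential is injective and $\Lambda_x$ is its projectivized image. This proves (2), and (1) follows by Nakayama's lemma. Since the $\Lambda_x$ sweep out $\Sigma$, which is nondegenerate, (2) implies (3).
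\end{proof}

\begin{df}\label{def!type}
The \emph{type} of $(X,L)$ is $j=\dim C-m=k+1-r$.
\end{df}

As $\Sigma$ is not linear, $1\le r\le k$. Hence $1\le j\le k$.

\begin{prop}\label{prop!parity}
If $L=K_X$, then $j\equiv n \pmod 2$.
\end{prop}

\begin{proof}
Let $X'\to W$ be a resolution that is an isomorphism over the smooth locus, and let $F'$ be a general fibre of $X'\to\Sigma$. By Proposition \ref{prop!conormal}, $K_{X'}=L+(r-1)E+R$, where $R$ is supported on the components of $Z$ other than $E$. Since $L^mF'Z=L^mF'E=1$, we have $L^mF'R=0$. Therefore
\[
(K_{F'}+mL)L^m=r+m=n-j .
\]
The left-hand side is even, because the sectional genus of $(F',L)$ is an integer.
\end{proof}

\subsection{Linear sections}\label{sec!sections}
In this subsection we assume $j\ge2$. Put $e_i=L^{m+i}M^{k-i}E$, so that $e_0=a$. Let $E_i$ be the intersection of $E$ with $k-i$ general members of $|M|$. Since $k-j=r-1$, the variety $E_j$ maps birationally onto $C$. So for $i\le j$ the class $L$ is big on $E_i$, that is $e_i\ge1$. By \eqref{eq!telescope},
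\begin{equation}\label{eq!sum}
d\ge a+e_1+\dots+e_j .
\end{equation}

Let $\Sigma'\to\Sigma$ be any birational morphism from a smooth projective variety, and let $E'$ be a modification of $E$ that maps to $\Sigma'$. We define a divisor class on $\Sigma'$ by
\[
A=\varphi_*(L^{m+1}\cdot E').
\]
It is $\QQ$-effective and does not depend on $E'$. Let $T\subset\Sigma'$ be the smooth surface cut by $k-2$ general members of $|M|$. Let $\Gamma\subset T$ be the smooth curve cut by one more, and let $g$ be its genus.

\begin{lem}\label{lem!numerics}
On $T$ the class $A$ is nef and big, and $AM=e_1$. Moreover $g\le a-\delta$ and
\begin{align}
\delta&\ge g+e_1+\dots+e_j+2,\label{eq!V1}\\
-K_TM&\ge e_1+\dots+e_j+4 .\label{eq!V2}
\end{align}
In particular $a\ge\delta\ge4$, $d\ge6$, and $K_T+A$ is not pseudoeffective.
\end{lem}

\begin{proof}
A multiple of $A|_T$ is the pushforward of a curve cut on the preimage of $T$ in $E'$ by general members of a free linear system. Such a curve has no component over a given curve of $T$, so $A|_T$ is nef. On this preimage $L$ is big, so $L-\varepsilon M$ is $\QQ$-effective for small rational $\varepsilon>0$. Intersecting with $L^m$ and pushing forward shows that $A-\varepsilon M$ is pseudoeffective on $T$. So $A|_T$ is big. The projection formula gives $AM=e_1$.

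The line bundle $M|_\Gamma$ has degree $a\le2\delta-2$ and at least $\delta+1$ sections. By Clifford's theorem it is nonspecial, so $\delta\le a-g$. Together with $d\le2\delta-2$, this gives $\delta\ge g+(d-a)+2$ and
\begin{equation}\label{eq!KM}
-K_TM=a-2g+2\ge2\delta-a+2\ge(d-a)+4 .
\end{equation}
Now apply \eqref{eq!sum}.
\end{proof}

\section{Fibrations of degree one}\label{sec!fibrations}

In this section we show that the family of linear spaces $\Lambda_x$ gives a fibration of $X$, provided that the associated rational map is defined at a general point of $C$.

\subsection{The family of linear spaces}
We call $\Sigma$ a \emph{scroll} if it is the union of a one-parameter family of linear spaces $\PP^{k-1}$. Let $\gamma$ be the rational map $x\mapsto\Lambda_x$ from $C$ to the Grassmannian, and let $P_0$ be the closure of its image. We write $\Lambda_p$ for the linear space given by $p\in P_0$.

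\begin{lem}\label{lem!family}
Suppose that $j=1$, or that $j=2$ and $\Sigma$ is not a scroll. Then $\dim P_0=j$, and a general point of $\Sigma$ lies on exactly one $\Lambda_p$.
\end{lem}

\begin{proof}
The incidence variety $I\subset P_0\times\Sigma$ is dominated by $E$. So the general fibre of $I\to\Sigma$ is irreducible, of dimension $\dim P_0-j$. Suppose this is positive. Then a general point of $\Sigma$ is the vertex of a cone of dimension at least $r$ contained in $\Sigma$. If $j=1$, then $r=k$ and $\Sigma$ is linear, which is false. If $j=2$, then $\Sigma$ contains a family of lines of dimension at least $(k-2)+(k-1)$. Since $a\ge4$, it is a scroll by Theorem \ref{thm!tools}(2).
\end{proof}

Under the hypotheses of the lemma, we get a rational map
\[
\psi\colon X\dashrightarrow\Sigma\dashrightarrow P_0 ,
\]
which agrees with $\gamma\circ\pi$ on $E$. The closure $\Phi=\Phi_p$ of its general fibre is irreducible of dimension $n-j=m+r$, and $\varphi$ maps it onto $\Lambda_p$.

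\begin{prop}\label{prop!fibration}
In the situation of Lemma \ref{lem!family}, suppose that $\psi$ is defined at a general point of $C$. Then $\psi$ induces a flat morphism $X\to P$ onto a smooth birational model of $P_0$, all of whose fibres are integral of degree $1$.
\end{prop}

\begin{proof}
\emph{Step 1: $\Phi$ has degree $1$.} Let $s\in\Lambda_p$ be general, and choose $r-1$ sections whose hyperplanes cut out $s$ in $\Lambda_p$. Their zero locus in $\Phi$ is $F\cup(\Phi\cap B)$. A general point of $B_F$ is a general point of $C$. Near it, $\Phi\cap B$ lies in a fibre of $\psi|_C=\gamma$, which has dimension $m$. So $B_F$ is a component of $\Phi\cap B$, and any other component meets $F$ in dimension less than $m$. By Theorem \ref{thm!tools}(1) there is no other component. Thus the $r-1$ sections cut out $F$ in $\Phi$, with multiplicity one by generic smoothness. Hence $\deg\Phi=1$.

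\emph{Step 2: the morphism.} Let $P$ be the normalization of the closure of the family $\{\Phi_p\}$ in the Chow variety of $X$. Let $U\subset X\times P$ be the support of the universal cycle. All these cycles have degree $1$, so they are reduced and irreducible. The projection $u\colon U\to X$ is birational. Suppose it is not an isomorphism. As $X$ is smooth, $u$ contracts a prime divisor $D$.

If $D$ does not dominate $P$, then it is a single fibre (for $j=1$) or a union of infinitely many distinct fibres (for $j=2$). In both cases $u(D)$ has dimension $n-1$, which is absurd. So $D$ dominates $P$, and the map $X\dashrightarrow P$ is undefined along a divisor of the general $\Phi$. By Step 1 and ampleness, this divisor meets $F$ in dimension at least $m$. But the map is defined on $F\setminus B_F$, since $s$ is general, and at a general point of $B_F$, by hypothesis. This is a contradiction, so $X\cong U$.

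\emph{Step 3: flatness.} Fix $p\in P$. Let $N\subset X$ be a general complete intersection of $n-j$ very ample divisors. It meets the reduced fibre over $p$ transversally. The number of intersection points equals the degree of $N\to P$, because all cycles of the family are numerically equivalent. Since $P$ is normal, $N\to P$ is a local analytic isomorphism at each of these points. So $P$ is smooth at $p$, and the fibre over $p$ is generically reduced. An equidimensional morphism of smooth varieties is flat with Cohen--Macaulay fibres, so the fibres are integral.
\end{proof}

\subsection{Regularity along \texorpdfstring{$C$}{C}}
By a \emph{pencil} on a smooth model $\Sigma'$ as in \S\ref{sec!sections}, we mean a fibration $\Sigma'\to R$ over a smooth curve. We call it \emph{regular} if the induced map $X\dashrightarrow R$ is defined at a general point of $C$. If it is not regular, then all members of the corresponding pencil on $X$ contain $C$.

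\begin{lem}\label{lem!regular}
A pencil over a curve of positive genus is regular. Let $\ell_1,\ell_2$ be the fibre classes of two pencils over $\PP^1$, possibly equal. If $M-\ell_1-\ell_2$ is effective, then one of them is regular.
\end{lem}

\begin{proof}
The first statement holds because $X$ is smooth. In the second, we get a nonzero section of $L$ vanishing on two distinct prime divisors, one from each pencil. By Proposition \ref{prop!conormal}(3), they do not both contain $C$.
\end{proof}

\begin{lem}\label{lem!defined}
In the situation of Lemma \ref{lem!family}, $\psi$ is defined at a general point of $C$ in each of the following cases:
\begin{enumerate}
\item $j=1$;
\item $j=2$, and some pencil pulled back from a model of $P_0$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), put $\ell=P_0$ and $G=X$. In case (2), let $\ell\subset P_0$ be a general curve of the pencil, and let $G\subset X$ be the corresponding member. Let $C_G\subset C\cap G$ be the closure of the union of the general fibres of $\gamma$ over $\ell$. By generic smoothness, $G$ is smooth and transversal to $C$ at a general point of $C_G$. The variety $\Sigma_\ell=\bigcup_{p\in\ell}\Lambda_p$ has dimension $r$. It is not linear: in case (1) it is $\Sigma$, and in case (2) $\Sigma$ is not a scroll.

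Suppose the conclusion fails. Then $r\ge2$. As $G$ is general, the graph of $\psi|_G$ is the restriction of the graph of $\psi$ near a general point of $C_G$, so $\psi|_G$ is undefined there. Hence the prime divisors $\Phi_p\subset G$, for $p\in\ell$ general, all contain $C_G$. The strict transform of $\Phi_p$ in $W$ meets $E$ in a divisor, so it meets the fibre over a general $x\in C_G$ in dimension at least $r-2$. That is, $\dim(\Lambda_p\cap\Lambda_x)\ge r-2$.

So any two of the spaces $\Lambda_p$, $p\in\ell$, meet in a hyperplane of each. They do not lie in a common $\PP^r$, so they contain a common $\PP^{r-2}$. Thus $\Sigma_\ell$ is a cone over a curve of degree at least $2$. A general hyperplane through the vertex contains two general $\Lambda_p$ and does not contain $\Sigma_\ell$. The corresponding section vanishes on two prime divisors of $G$ through $C_G$. By transversality, its differential vanishes along $C_G$. Then the hyperplane contains $\Sigma_\ell$ by Proposition \ref{prop!conormal}(2), a contradiction.
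\end{proof}

\begin{cor}\label{cor!j1}
If $j=1$, then $X$ is fibred over a curve, with fibres of degree $1$.\qed
\end{cor}

\section{Polarized manifolds of type at least two}\label{sec!j2}

In this section we assume $j\ge2$, except in \S\ref{sec!proofs}, and use the notation of \S\ref{sec!sections}.

\subsection{The image is a scroll}

\begin{prop}\label{prop!scroll}
If $\Sigma$ is a scroll, then $j=2$ and $X$ is fibred over a curve, with fibres of degree $2$.
\end{prop}

\begin{proof}
Take $\Sigma'=\PP(\V)$, where $\V$ is a globally generated bundle of rank $k$ on a smooth curve $R$. This is birational to $\Sigma$: otherwise a general surface section would have two lines through a general point, forcing $a\le2$. Let $\ell$ be the fibre class and $G\subset X$ a general member of the induced pencil. Let $\mu\le a$ be the largest real number such that $M-\mu\ell$ is pseudoeffective.

\emph{Step 1: $j=2$ and the pencil is regular.} Write $A\equiv\alpha M-y\ell$. Then $\alpha\ge1$, since $A$ is big on $T$, and $y\le\alpha\mu$, since $A$ is pseudoeffective. So
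\[
e_1=\alpha a-y\ge a-\mu .
\]
If $j\ge3$, then $L$ is big on $E_3$, so $e_2\ge\mu\,L^{m+2}M^{k-3}\ell E'\ge\mu$. This gives $d\ge2a$, contradicting \eqref{eq!standing}. So $j=2$.

If the pencil is not regular, then by Lemma \ref{lem!regular} we have $R=\PP^1$, and every summand of $\V$ has degree at most $1$. So $\mu\le1\le e_2$, and again $d\ge2a$.

\emph{Step 2: the preimage of a line.} Let $S\subset G$ be the closure of the preimage in $G\setminus B$ of a general line of the fibre $\PP^{k-1}$. It is irreducible of dimension $m+2$. We claim that $\deg S=2$.

On a smooth model of $W$ mapping to $\Sigma'$, let $E'$ be the strict transform of $E$. The class $D=\varphi_*(L^{m+1}(Z-E'))$ is $\QQ$-effective. The surface $T$ is a $\PP^1$-bundle over $R$, and computing on $T$ we have
\[
\deg S=1+\alpha+D\ell,\qquad d\ge a+AM+DM .
\]
Let $\mu'$ be the largest real number such that $M-\mu'\ell$ is pseudoeffective on $T$, so that $\frac a2\le\mu'\le a$. Since $A|_T$ is nef, $AM\ge\alpha\mu'$. As in Step 1, $DM\ge(D\ell)(a-\mu')$. So if $\alpha+D\ell\ge2$, then $d\ge2a$. Hence $\alpha=1$ and $D\ell=0$, which proves the claim.

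\emph{Step 3: $\deg G=2$.} Because $\alpha>0$, the varieties $B_F$ for general $F\subset S$ sweep out an irreducible variety $C_G\subset C$ of dimension $m+1$. A general section of $L$ vanishes on a fibre $F\subset S$ and on $C_G$. As $\deg S=2$, its divisor on $S$ is $F+C_G$. In particular $S\cap B=C_G$.

A general point of $C_G$ is a general point of $C$, and $G$ does not contain $C$. So $C_G$ is a component of $G\cap B$, and any other component meets $S$ in dimension at most $m$. The $k-2$ sections that cut out the line have zero locus $S\cup(G\cap B)$ in $G$. By Theorem \ref{thm!tools}(1),
\begin{equation}\label{eq!baseG}
G\cap B=C_G ,
\end{equation}
and $S$ is a complete intersection in $G$. Hence $\deg G=2$.

Finally, suppose the pencil has base points. Then $L^{n-2}G^2\ge1$, and the Hodge index theorem gives $d\le(L^{n-1}G)^2=4$. This contradicts $d\ge6$.
\end{proof}

\subsection{The image is not a scroll}

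\begin{prop}\label{prop!j3}
If $\Sigma$ is not a scroll, then $j=2$.
\end{prop}

\begin{proof}
Suppose $j\ge3$. By \eqref{eq!V1}, $a\ge\delta\ge5$. The Hodge inequalities $e_1^2\ge ae_2$ and $e_2^2\ge e_1e_3$ give $e_1\ge3$ and $e_2\ge2$. Using \eqref{eq!V1} again, we get $\delta\ge8$.

By flattening, choose $\Sigma'$ and $E'$ so that $E'\to\Sigma'$ is flat. Then $A$ is nef. Let $Y\supset T$ be the smooth threefold cut by $k-3$ general members of $|M|$. Since $e_3>0$, the class $A|_Y$ is big, by the argument of Lemma \ref{lem!numerics}. Also $h^0(Y,M)\ge\delta+3\ge11$.

Apply Lemma \ref{lem!adjunction} to $(T,A)$. Let $\ell\subset T$ be a general fibre in case (a), and the pullback of a general line in case (b). Put $b=M\ell$. If $b=1$, then a general surface section of $\Sigma$ is covered by lines, so $\Sigma$ contains a family of lines of dimension $2(k-2)+1$. This is excluded by Theorem \ref{thm!tools}(2), so $b\ge2$. By adjunction, the pair $(A\ell,-K_Y\ell)$ is one of
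\[
(1,b+2),\qquad(1,b+3),\qquad(2,b+3).
\]
In the last case \eqref{eq!V2} gives $3b\ge-K_TM\ge2b+6$, so $b\ge6$. Thus $(K_Y+3A)\ell<0$ in all cases.

Every effective divisor on $Y$ has nonnegative degree on $\ell$, because $\ell$ is nef on $T$ and $T\ell>0$. So Theorem \ref{thm!tools}(4) gives a birational morphism $Y\to\PP^3$ with $A=\oo(1)$. The divisor $K_Y+4A$ is effective, and its support is the union of all exceptional divisors. Its degree on $\ell$ is $2-b$, $1-b$ or $5-b$. So we are in the first case with $b=2$, and every exceptional divisor has degree $0$ on $\ell$. Then $|M|$ maps to a system of quadrics in $\PP^3$, and $h^0(Y,M)\le10$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop!nonscroll}
If $\Sigma$ is not a scroll, then $\psi$ induces a flat fibration of $X$ over a smooth surface, all of whose fibres are integral of degree $1$.
\end{prop}

\begin{proof}
Let $Q\to P_0$ be a resolution. Let $\E$ be the pullback of the tautological quotient bundle, of rank $r$, and put $c=c_1(\E)$. By Lemma \ref{lem!family} we may take $\Sigma'=\PP(\E)$. By Lemma \ref{lem!defined} and Proposition \ref{prop!fibration}, it is enough to find a regular pencil pulled back from $Q$.

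For $E'$ we take the pullback of $\PP(\E)$ to a model of $C$ that maps to $Q$. This shows that $A$ is the pullback of a class on $Q$. The surface $T$ maps birationally to $Q$, so this class is nef and big. The curve $\Gamma$ maps isomorphically onto the degeneracy curve of $r$ general sections of $\E$, which has class $c$. So Lemma \ref{lem!numerics} gives
\begin{equation}\label{eq!onQ}
Ac=e_1,\qquad 2g-2=c(c+K_Q),\qquad -K_Qc\ge e_1+5,\qquad \delta\ge g+e_1+3 .
\end{equation}
In particular Lemma \ref{lem!adjunction} applies to $(Q,A)$.

For a smooth rational curve $N\subset Q$ we have $h^0(\E|_N)=cN+r$, while $h=\delta+r+1$. Therefore
\begin{equation}\label{eq!effective}
cN\le\delta\quad\Longrightarrow\quad M-N\text{ is effective on }\PP(\E).
\end{equation}

\emph{Case (a).} If $q>0$, the ruling is regular. If $q=0$, a general member of $|A|$ is a smooth rational curve, and $M-A$ is effective by \eqref{eq!effective}. On a Hirzebruch surface, a nef class of degree $1$ on the fibres with $A^2\ge2$ contains two fibres of the ruling, unless it is the sum of the two rulings of $\PP^1\times\PP^1$. In both cases Lemma \ref{lem!regular} gives a regular pencil.

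\emph{Case (b).} Let $H$ be the pullback of a line, and write $c=bH-\sum m_iJ_i$, where the $J_i$ are the total transforms of the exceptional curves. We may assume that at least one point is blown up, that $J_1$ lies over a proper point of $\PP^2$, and that $m_1$ is the largest of the $m_i\ge0$. Since $e_1\ge b$, \eqref{eq!onQ} gives
\[
\textstyle\sum m_i\le2b-5,\qquad \delta\ge g+b+3 .
\]
Consider the pencil $\ell=H-J_1$, and put $\beta=c\ell=b-m_1$. We claim that $g\ge\beta-3$.

We may assume $\beta\ge4$. If $m_1=0$, then $g=\binom{\beta-1}2$ and the claim holds. Otherwise put $w=\min(m_1,\beta)\ge1$. For $i\ge2$ the divisor $J_i$ is contained in a fibre of the pencil, so $m_i\le w$. Hence
\begin{align*}
2g&=(b-1)(b-2)-\textstyle\sum m_i(m_i-1)\\
&\ge(\beta-1)(\beta+2m_1-2)-(w-1)(m_1+2\beta-5).
\end{align*}
If $m_1\ge\beta$, the right-hand side is $(\beta-1)(m_1-\beta+3)\ge3\beta-3$. If $m_1<\beta$, it is $\beta(\beta-1)-(m_1-1)(m_1-3)\ge5\beta-8$. This proves the claim.

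A general $N\in|H+\ell|$ is a smooth rational curve, and $cN=b+\beta\le\delta$ by the claim. So $M-2\ell$ is effective by \eqref{eq!effective}, and the pencil is regular.
\end{proof}

\subsection{The slope \texorpdfstring{$\frac32$}{3/2}}

\begin{prop}\label{prop!three-halves}
If $j=2$, then $d\ge\frac32\delta+1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem!adjunction} to $(T,A)$. In case (a), $K_{T_1}+2A_1$ is numerically $A^2+2q-2$ times a fibre. So $K_T+2A$ is pseudoeffective unless $(T_1,A_1)=(\PP^2,\oo(1))$. When it is, \eqref{eq!KM} gives $2e_1\ge2\delta-a+2$, and so
\[
2d\ge2a+2e_1+2\ge a+2\delta+4\ge3\delta+4 .
\]

In the remaining case write $M=bA-\sum m_iJ_i$ on $T$, with $b=e_1$, and put $\tau=\sum m_i$. Then $a=2g-2+3b-\tau$, and $b\ge3$ by \eqref{eq!V2}. Therefore
\[
2d-3\delta\ge2(a+b+1)-3(a-g)=g+\tau-b+4 .
\]
If $\tau\le b-2$, then $2g\ge(b-1)(b-2)-\tau(\tau-1)\ge2(b-2)$. So $g+\tau\ge b-2$ in every case, and $2d-3\delta\ge2$.
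\end{proof}

\subsection{Proofs of the structure theorems}\label{sec!proofs}
By Propositions \ref{prop!scroll} and \ref{prop!j3}, the type is $1$ or $2$. If $j=1$, then (I) holds by Corollary \ref{cor!j1}. If $j=2$, then (II) or (III) holds by Propositions \ref{prop!scroll} and \ref{prop!nonscroll}, and Proposition \ref{prop!three-halves} gives the inequality. This proves Theorem \ref{thm!polarized}.

In Theorem \ref{thm!canonical} we have $k<n$, by the result of Kobayashi quoted in the introduction (\cite[\S2]{Kob}). By Proposition \ref{prop!parity}, $j=1$ if $n$ is odd and $j=2$ if $n$ is even. Since $j\le k\le n-1$, parts (1) and (2) follow.\qed

The following consequence does not assume \eqref{eq!standing}.

\begin{cor}\label{cor!picard}
Let $(X,L)$ be a polarized manifold that is not uniruled. Then $L^n\ge2h^0(L)-2n$, unless $X$ has a fibration as in \textup{(I)}, \textup{(II)} or \textup{(III)}. In particular the inequality holds if $X$ has Picard number one.
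\end{cor}

\begin{proof}
By Theorem \ref{thm!polarized} we may assume $k=n$. Let $M$ be the moving part of $L$ on a resolution $X'$ of the base locus. Then $K_{X'}M^{n-1}\ge0$ by \cite{MM}. So $M$ has degree at most $2g-2$ on the curve cut by $n-1$ general members, where $g$ is its genus. Clifford's theorem gives $L^n\ge M^n\ge2(h^0(L)-n)$.
\end{proof}

\section{Canonical dimension \texorpdfstring{$n-1$}{n-1} in even dimension}\label{sec!even}

In this section we prove part (3) of Theorem \ref{thm!canonical}.

\begin{teo}\label{thm!even}
Let $X$ be a projective manifold of even dimension $n\ge6$, with $K_X$ ample and canonical dimension $n-1$. Then $K_X^n>2p_g-2n$.
\end{teo}

Suppose not. Then \eqref{eq!standing} holds for $L=K_X$, with
\[
m=0,\qquad j=2,\qquad r=n-2\ge4,\qquad d\le2h-2r-4 .
\]

\subsection{Reduction to a vector bundle on a surface}
The first lemma is close to Fujita's analysis of base curves in \cite[\S1]{FuD2}.

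\begin{lem}\label{lem!noscroll}
The canonical image is not a scroll.
\end{lem}

\begin{proof}
Suppose it is, and use the notation of the proof of Proposition \ref{prop!scroll}. The fibre $G$ is smooth with $K_G=L$, and the surface $S$ is cut on $G$ by $n-3$ general sections. By \eqref{eq!baseG} and Bertini's theorem, $S$ is smooth off the curve $C_G$. By Proposition \ref{prop!conormal}(1), it is smooth at a general point of $C_G$. So $S$ is normal, and $K_S=(n-2)L$.

A general curve $F\subset S$ meets $B$ in one point, which moves along $C_G$. So these curves are the fibres of a morphism $S\to\PP^1$. Then $C_G=L-F$ is Cartier, with $FC_G=1$ and $C_G^2=0$. In particular $C_G\cong\PP^1$. Adjunction gives $-2=(K_S+C_G)C_G=n-2$, which is absurd.
\end{proof}

So Proposition \ref{prop!nonscroll} gives a flat fibration $\psi\colon X\to P$ over a smooth surface. Each fibre is integral of dimension $r$ and degree $1$, with dualizing sheaf $L$; in particular it is not $\PP^r$. By semicontinuity, $L$ has at least $r$ sections on each fibre. By Theorem \ref{thm!tools}(3) it has exactly $r$, and their zero scheme is finite, hence a single reduced point.

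Therefore $\F=\psi_*\omega_X$ is locally free of rank $r$, and the zero scheme of $\psi^*\F\to L$ is a section of $\psi$. This section is $C$. We identify $P$ with $C$, and we now write $A=L|_C$ and $c_i=c_i(\F)$. The bundle $\F$ is generically generated by $H^0(\F)=V$. The conormal bundle of $C$ is $\F\otimes A^{-1}$, so adjunction gives
\begin{equation}\label{eq!c1}
c_1=(r+1)A-K_C .
\end{equation}

Let $\tilde X$ be the blowup of $X$ along $C$, with exceptional divisor $\tilde E$. It has a flat morphism to $\PP(\F)$, whose fibres are integral curves of degree $1$, and $\tilde E$ is a section. We have $L=\zeta+\tilde E$, where $\zeta$ is the tautological class. Computing as in \eqref{eq!telescope}, and then using Riemann--Roch and \eqref{eq!c1}, we get
\begin{equation}\label{eq!degree}
d=c_1^2-c_2+c_1A+A^2=\chi(\F)-r\chi(\oo_C)+\tfrac{r+3}2\,c_1A+A^2 .
\end{equation}

\begin{lem}\label{lem!lines}
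If $\ell\subset C$ is a smooth rational curve with $A\ell=1$, then $\F|_\ell$ is ample.
\end{lem}

\begin{proof}
A quotient $\F|_\ell\to\oo(\nu)$ with $\nu\le0$ gives a curve in $\PP(\F)$. Its preimage $S\subset\tilde X$ is an integral surface, finite over $X$, on which $L^2=1+\nu$. So $\nu=0$, and $L|_S$ is the class of $\tilde E\cap S$. This is a smooth rational curve of self-intersection $1$ in the smooth locus of $S$. So $S$ is rational, and $L$ has three sections on its normalization. By Theorem \ref{thm!tools}(3) the normalization is $\PP^2$. But $S$ maps onto $\ell$, a contradiction.
\end{proof}

In the proof of Proposition \ref{prop!nonscroll} we may take $Q$ to be a blowup of $C$, and the class $A$ used there is then the pullback of $L|_C$. So $K_C+A$ is not pseudoeffective, by \eqref{eq!onQ}. As $A$ is ample, $(C,A)$ itself is one of the pairs $(T_1,A_1)$ of Lemma \ref{lem!adjunction}. We exclude them in turn.

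\subsection{The plane}
Suppose $C=\PP^2$. Let $b_1\ge\dots\ge b_r\ge0$ be the splitting type of $\F$ on a general line $\ell$, and put $b=\sum b_i$. Restricting repeatedly to $\ell$ gives
\begin{equation}\label{eq!upper}
h^0(\F(-1))\le\sum_i\binom{b_i+1}2 .
\end{equation}

The image of $V$ in $H^0(\F|_\ell)$ has dimension $h-h^0(\F(-1))$, and it generates $\F$ at a general point of $\ell$. Multiplying it by the linear forms on $\ell$ therefore increases its dimension by at least $r$. So
\[
h^0(\F(1))\ge2h-h^0(\F(-1))+r .
\]
By Koll\'ar's theorem \cite[Theorem 2.1]{Kol}, the twist of $\psi_*\omega_X$ by an ample line bundle has no higher cohomology. Hence $h^0(\F(1))=\chi(\F)+b+2r$. Substituting in \eqref{eq!degree} and using $d\le2h-2r-4$, we obtain
\begin{equation}\label{eq!lower}
h^0(\F(-1))\ge\tfrac{r+3}2\,c_1A+A^2+4-b .
\end{equation}

If $A=\oo(1)$, then $b=r+4$, and all $b_i\ge1$ by Lemma \ref{lem!lines}. So \eqref{eq!upper} and \eqref{eq!lower} give
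\[
\tfrac12(r+1)(r+4)+5\le r+14,
\]
which is false for $r\ge4$.

If $A=\oo(2)$, then $b=2r+5$, and \eqref{eq!lower} reads $h^0(\F(-1))\ge\binom b2+8$. By \eqref{eq!upper}, the splitting type is $(b,0,\dots,0)$. So all maps $\oo(1)\to\F$ factor through one saturated subsheaf $\oo(t)$ with $t\le b$, and counting sections gives $t=b$. The quotient $\F/\oo(b)$ is torsion free and generically generated, with $c_1=0$. So it is trivial.

A quotient $\F\to\oo$ gives a surface in $\PP(\F)$. Its preimage in $\tilde X$ is an integral threefold, finite over $X$, on which $L=\tilde E$. Let $H$ be the pullback of a line. On this threefold
\[
L^3=4,\qquad L^2H=2,\qquad LH^2=1,\qquad H^3=0 .
\]
So $N=L-2H$ satisfies $L^2N=LN^2=0$ and $N^3=4$. For small $\varepsilon>0$ the class $L'=L+\varepsilon N$ is ample. The Hodge inequality $(L'LN)^2\ge(L'L^2)(L'N^2)$ then reads $0\ge16\varepsilon$, a contradiction.

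\subsection{Ruled surfaces}
Suppose $C$ is a $\PP^1$-bundle over a curve $R$ of genus $q$, with fibre $\ell$ and $A\ell=1$. Put $\eta=A-\frac12A^2\ell$, so that $\eta^2=0$ and $\eta\ell=1$. Then $K_C\equiv-2\eta+(2q-2)\ell$, and
\[
c_1\equiv b\eta+\left(\tfrac{r+1}2A^2+2-2q\right)\ell,\qquad b=r+3 .
\]
Let $f\colon X\to R$ be the composite fibration. By Lemma \ref{lem!lines}, $\F$ is ample on every fibre. So $f_*\omega_X$ has rank $2r+3$, $H^2(\F)=0$, and $h^1:=h^1(\F)=h^1(f_*\omega_X)$. Riemann--Roch and \eqref{eq!degree} give
\begin{equation}\label{eq!defect}
0\ge d-2h+2n=c_2+2A^2+(4r+8)(q-1)+2r+4-2h^1 .
\end{equation}

We first bound $c_2$ from below. The splitting of $\F$ on the generic fibre, of type $b_1\ge\dots\ge b_r\ge1$, gives a filtration of $\F$ with torsion free quotients of rank one and first Chern classes $b_i\eta+y_i\ell$. Note that $2\le b_1\le4$. Put $Y_i=y_i+\dots+y_r$. Then
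\[
c_2\ge\sum_iy_i(b-b_i)=(b-b_1)Y_1+\sum_{i\ge2}(b_{i-1}-b_i)Y_i .
\]
The direct image of $A$ on $R$ is an ample bundle of rank $2$ and degree $A^2$. So its maximal slope is at most $\frac12A^2+\theta$, where $\theta=\max(0,\frac12A^2-1)$. Hence every effective class $x\eta+y\ell$ has $y\ge-\theta x$. The torsion free quotients of $\F$ are generically generated, so their determinants are effective, and $Y_i\ge-\theta(b-b_1)$ for $i\ge2$. Therefore
\begin{equation}\label{eq!c2}
c_2\ge(b-b_1)(\kappa+2-2q),\qquad \kappa=\tfrac{r+1}2A^2-3\theta .
\end{equation}
Here $r-1\le b-b_1\le r+1$. Moreover $\kappa\ge\frac{r+1}2$ always, and $\kappa\ge r+1$ if $A^2\ge2$.

To bound $h^1$ we use Fujita's theorem \cite{FuSP} that $f_*\omega_{X/R}$ is nef.

Suppose $q=0$, so that $A^2\ge2$. All summands of $f_*\omega_X$ have degree at least $-2$. At least $r+1$ of them have nonnegative degree, because the canonical map sends a general fibre of $f$ onto a variety of dimension at least $r$. So $h^1\le r+2$. By \eqref{eq!c2}, the right-hand side of \eqref{eq!defect} is at least
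\[
(r-1)(r+3)-2r-2(r+2)=r^2-2r-7>0,
\]
a contradiction.

Suppose $q\ge1$. By duality, $h^1=h^0((f_*\omega_{X/R})^\vee)\le2r+3$, with equality only if $f_*\omega_{X/R}$ is trivial. By \eqref{eq!c2}, the right-hand side of \eqref{eq!defect} is at least
\[
\tfrac12(r-1)(r-3)+(2r+6)(q-1)+2(2r+2-h^1).
\]
This is positive unless $q=1$ and $h^1=2r+3$. In that case $f_*\omega_X$ is trivial, so $h=2r+3$ and $\chi(\F)=0$. Then \eqref{eq!degree} gives
\[
d>\tfrac12(r+3)(r+2)>2r+2=2h-2n .
\]
This last contradiction proves Theorem \ref{thm!even}.\qed

\begin{remark}\label{rem!genus}
Let $K_X$ be ample, with $n\ge5$, $k=n-1$ and $K_X^n\le2p_g-2n$. By Theorem \ref{thm!even}, $n$ is odd, so $j=1$ and $r=n-1$. The computation in Proposition \ref{prop!parity} gives $\deg K_{F'}=n-1$. So the general fibre of the canonical map has genus $\frac{n+1}2$.
\end{remark}

\end{document}
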